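\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{Unique ergodicity for semilinear evolution equations driven by a cylindrical L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which cylindrical L\'evy processes make a semilinear parabolic equation uniquely ergodic for every bounded smooth nonlinearity. Suppose that the spectrum of the linear part has arbitrarily large gaps, as for the heat equation on an interval, and that the jumps are two-sided and have some spatial regularity. We prove that this is the case if and only if the linear equation has an invariant measure and no eigenvector of the linear part is left unforced. Thus one scalar Brownian motion, or one scalar process with jumps $\pm1$, can be enough. No spectral gaps are needed if the noise has infinite activity in a total set of directions. The L\'evy measure may be singular and no moments are assumed. A moment of any positive order gives exponential mixing.
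\end{abstract}

\section{Introduction}

Cylindrical L\'evy processes, introduced by Applebaum and Riedle in \cite{AR}, provide a common model for Gaussian and non-Gaussian noise in infinite dimensions. Using the integration theory of \cite{R}, Kumar and Riedle solve linear equations with such a noise in \cite{KR1} and study their invariant measures in \cite{KR2}. For a stable semigroup they characterise existence, and uniqueness is automatic because two solutions with the same noise approach each other. A nonlinear term destroys this mechanism, and uniqueness must then be produced by the noise.

We consider the semilinear equation
\begin{equation}\label{SPDE}
\mathrm dY(t)=\big(AY(t)+F(Y(t))\big)\ud t+B\ud L(t),\qquad t\ge0,
\end{equation}
in a Hilbert space $V$. The operator $A$ is self-adjoint and strictly negative with compact resolvent, $L$ is a cylindrical L\'evy process on a Hilbert space $U$, and $B\colon U\to V$ is linear and bounded. The map $F$ is bounded and smooth, but it need not be small, monotone or of any algebraic form. Which noises give \eqref{SPDE} exactly one invariant measure for \emph{every} such $F$? Two conditions are easily seen to be necessary: the linear equation must have an invariant measure, and each eigenvector of $A$ must receive some noise. We show that these conditions are also sufficient if the spectrum of $A$ has arbitrarily large gaps and the jumps are two-sided and slightly more regular than elements of $V$. In our general theorem, a gap may be replaced by a spectral interval in which the noise has infinite activity, and an arbitrary independent cylindrical L\'evy process may be added to the noise.

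For diagonal $\alpha$-stable noise with a lower bound on the intensities, the strong Feller property and exponential ergodicity of \eqref{SPDE} are due to Priola and Zabczyk \cite{PZ} and to Priola, Shirikyan, Xu and Zabczyk \cite{PSXZ}. Degenerate jump noise given by a subordinated Brownian motion is treated by Peng, Zhai and Zhang \cite{PZZ} for the Navier--Stokes equations and by Zhang and Huang \cite{ZH} for damped waves. Irreducibility is known for much more general jumps \cite{WYZZ}. However, all uniqueness results known to us for non-contractive parabolic equations with pure jump noise require some absolute continuity of the jump sizes. For Wiener noise, the known results require that all unstable modes are forced, as in \cite{H}, or use the structure of the nonlinearity, as in the work of Hairer and Mattingly \cite{HM1,HM2} and of Liu, Xiang and Zhang \cite{LXZ}. Our characterisation appears to be new even in the Gaussian case. The closest results are finite-dimensional: Kulik \cite{K} admits singular L\'evy measures, and Raqu\'epas \cite{Ra} and Nersesyan and Raqu\'epas \cite{NR} derive mixing from controllability. Our condition on the eigenvectors is the controllability test of Fattorini \cite{F} for the linear part alone.

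If the jump sizes are discrete, the only continuous randomness lies in the jump times, and we perturb these, as is done in finite dimensions in \cite{K}. The idea of compensating a change of the initial value by a change of the noise, up to a small error, comes from \cite{HM1} and \cite{KNS}; see also \cite{LLL}. We implement it by a coupling which preserves the law of the noise exactly. The main difficulty is that $F$ can cancel the controllability of $A$ on any given ball, so that no bracket condition is available. We show that the noise occasionally drives the solution along a fast excursion on which the derivative of $F$ averages out. This controls finitely many modes. The cone argument from the theory of inertial manifolds \cite{MS} shows that such rare control suffices.

Section \ref{se.prelim} fixes the setting and decomposes the noise. Section \ref{se.invariant} contains the general theorem and its proof. In Section \ref{se.gaps} we derive the characterisation, give examples and describe the limits of the result.

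\section{Preliminaries}\label{se.prelim}

The spaces $U$ and $V$ are real and separable. Let $(e_k)_{k\in\N}$ be an orthonormal basis of $V$ with $Ae_k=-\lambda_ke_k$, where $0<\lambda_1\le\lambda_2\le\dots\to\infty$, and let $(T(t))_{t\ge0}$ be the semigroup generated by $A$. For $s\in\R$ let $V_s$ be the Hilbert space with norm $\|v\|_s^2=\sum_k(\lambda_k/\lambda_1)^{2s}\scapro{v}{e_k}^2$. The pairing of $V_s$ and $V_{-s}$ is also written $\scapro\cdot\cdot$. For $r\ge0$ we have
\begin{equation}\label{smoothing}
\|T(t)v\|_{s+r}\le C_r\,t^{-r}e^{-\lambda_1t/2}\|v\|_s .
\end{equation}
We fix an arbitrary $\gamma\in(0,1)$ and put $\beta:=1-\gamma$. Then $A$ maps $V_\beta$ isomorphically onto $V_{-\gamma}$.

A map $F\colon V\to V$ is called \emph{admissible} if it is bounded and Lipschitz continuous and if, as a map into $V_{-\gamma}$, it has a uniformly continuous Fr\'echet derivative $DF\colon V\to\mathcal L(V,V_{-\gamma})$. Let $\kappa\ge1$ bound both $\|F\|$ and the Lipschitz constant of $F$, and let $\varpi$ be a bounded increasing modulus of continuity of $DF$. The bound on the difference quotients gives $\|DF(y)h\|\le\kappa\|h\|$. For example, let $A$ be the Dirichlet Laplacian on a bounded domain $\mathcal O\subseteq\R^d$ and $F(y)=f\circ y$, where $f$ and $f'$ are bounded and $f'$ is uniformly continuous. By H\"older's inequality, $F$ has a uniformly continuous derivative as a map from $L^2(\mathcal O)$ into $L^r(\mathcal O)$ for each $r<2$. By Sobolev's embedding, $F$ is admissible for every $\gamma$.

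A \emph{cylindrical L\'evy process} is a family of continuous linear maps $L(t)\colon U\to L^0(\Omega;\R)$ such that $(L(t)u_1,\dots,L(t)u_n)_{t\ge0}$ is a L\'evy process for all $u_1,\dots,u_n\in U$. We denote its characteristics by $(a,Q,\mu)$. Thus the process above has the Gaussian covariance $(\scapro{Qu_i}{u_j})_{i,j}$, and its L\'evy measure is the image of the cylindrical measure $\mu$ under $u\mapsto(\scapro u{u_i})_i$. We always assume that $s\mapsto T(s)B$ is stochastically integrable on bounded intervals. By \cite{KR1}, this is equivalent to solvability of the linear equation, and the process
\[
Z(t):=\int_0^tT(t-s)B\ud L(s)
\]
is then stochastically continuous. We use a measurable version, whose paths may be unbounded on every interval. Let $\nu_t$ be the law of $Z(t)$. By \cite[Theorem 3.13]{KR2}, the linear equation has an invariant measure if and only if $\nu_t$ converges weakly as $t\to\infty$; Theorem 3.6 there expresses this in terms of $(a,Q,\mu)$.

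For admissible $F$, the solution of \eqref{SPDE} starting at $x$ is defined by
\begin{equation}\label{mild}
Y^x(t)=T(t)x+\int_0^tT(t-s)F(Y^x(s))\ud s+Z(t).
\end{equation}
It is obtained pathwise by a fixed point argument for the continuous function $Y^x-Z$, and it is a stochastically continuous Markov process. Its transition kernel is denoted by $P_t$. The integral in \eqref{mild} is bounded in $V_{1/2}$ and $\frac12$-H\"older continuous in $V$, with constants depending only on $A$ and $\kappa$. Moreover,
\begin{equation}\label{basic}
\|Y^x(t)-Y^y(t)\|\le e^{\kappa t}\|x-y\|,\qquad
\|Y^x(t)\|\le e^{-\lambda_1t}\|x\|+\kappa/\lambda_1+\|Z(t)\| .
\end{equation}
Gronwall's lemma also gives $\|Y^x(t)-Y^y(t)\|\le Ct^{-\gamma}\|x-y\|_{-\gamma}$ on bounded intervals. Hence $Y^{x_k}-Y^x\to0$ locally uniformly on $(0,\infty)$ whenever $x_k\to x$ weakly.

A \emph{regular jump measure} of the noise is a $\sigma$-finite Borel measure $\rho$ on $V_\beta\setminus\{0\}$ such that
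\begin{enumerate}[(1)]
\item $\rho(C)\le\mu(B^{-1}C)$ for all cylindrical sets $C\subseteq V$ with $0\notin C$;
\item $\rho$ is \emph{two-sided}: the closed additive semigroup generated by $\supp\rho$ and $0$ in $V_\beta$ is a group.
\end{enumerate}
Symmetric measures are two-sided, and $\rho=0$ is allowed. A unit vector $e\in V_\beta$ is a \emph{limit direction} of $\rho$ if each of the sets
\[
C(e,\epsilon):=\big\{z:\ \|z\|_\beta<\epsilon,\ \big\|z/\|z\|_\beta-e\big\|_\beta<\epsilon\big\},\qquad\epsilon>0,
\]
has infinite $\rho$-measure. Put $\cG:=BQ^{1/2}(U)$, and let $\cA$ be the closed linear span in $V$ of $\cG$ and the limit directions. This is the space in which the noise has infinite activity.

\begin{lemma}\label{le.split}
A regular jump measure $\rho$ can be replaced by one which has the same null sets, defines the same space $\cA$ and satisfies $\int\|z\|_\beta\,\rho(\mathrm dz)<\infty$. After this replacement, $BL$ has the same law as
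\[
t\mapsto\sum_{\tau_j\le t}z_j+BQ^{1/2}G(t)+L'(t).
\]
Here $\{(\tau_j,z_j)\}$ is a Poisson random measure on $(0,\infty)\times V_\beta$ with intensity $\mathrm{leb}\otimes\rho$, $G$ is a standard cylindrical Wiener process on $U$, $L'$ is a cylindrical L\'evy process on $V$, and the three are independent.
\end{lemma}

\begin{proof}
Take countably many limit directions $g_i$ which together with $\cG$ span $\cA$. Choose successively disjoint sets $E_{i,n}\subseteq C(g_i,2^{-i-n})$ with $1\le\rho(E_{i,n})<\infty$. Define $f:=1/\rho(E_{i,n})$ on $E_{i,n}$, and choose $f\in(0,1]$ elsewhere so that $\int f(z)\|z\|_\beta\,\rho(\mathrm dz)<\infty$. The measure $f\rho$ has the stated properties.

Subtract the symbols of the first two summands from that of $BL$. The difference is continuous, and by (1) it is of L\'evy--Khintchine form on each finite-dimensional subspace. Kolmogorov's extension theorem yields $L'$.
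\end{proof}

We always realise the noise in this way, on a complete probability space. Then
\[
Z(t)=Z^0(t)+\sum_{\tau_j\le t}T(t-\tau_j)z_j,
\]
where the sum converges absolutely and locally uniformly, and $Z^0$ is a measurable $V$-valued process independent of the Poisson measure.

Given a solution $Y$, put $D(t):=DF(Y(t))$. An \emph{adjoint solution} on a compact interval is a continuous function $p$ satisfying
\[
p(s)=T(t-s)p(t)+\int_s^tT(r-s)D(r)^*p(r)\ud r\qquad\text{for all }s\le t .
\]
Each terminal value determines exactly one adjoint solution. By \eqref{smoothing} and Gronwall's lemma,
\begin{equation}\label{adjoint}
\begin{gathered}
\|p(s)\|\le e^{\kappa(t-s)}\|p(t)\|,\qquad \|p(s)\|_\gamma\le C(t-s)^{-\gamma}\|p(t)\|,\\
\|p(s)-p(s')\|_\gamma\le C_\epsilon|s-s'|^{\beta/2}\|p(t)\|\qquad\text{for }s,s'\le t-\epsilon .
\end{gathered}
\end{equation}
The constants depend on the length of the interval but not on $Y$. Finally, let $\Delta(r)=T(r-s)h+\int_s^rT(r-r')g(r')\ud r'$, where $h\in V_{-\gamma}$ and $g$ is bounded in $V_{-\gamma}$. Inserting the equation for $p$ and using Fubini's theorem gives, for $s<t$,
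\begin{equation}\label{duality}
\scapro{\Delta(t)}{p(t)}=\scapro h{p(s)}+\int_s^t\scapro{g(r)-D(r)\Delta(r)}{p(r)}\ud r .
\end{equation}

\section{Invariant measure}\label{se.invariant}

Our main result is the following.

\begin{thm}\label{th.main}
Assume that the noise has a regular jump measure $\rho$ such that:
\begin{enumerate}[{\rm(H1)}]
\item every eigenvector $v$ of $A$ satisfies $QB^*v\ne0$ or $\rho(\{z:\scapro zv\ne0\})>0$;
\item there are arbitrarily long intervals $I\subseteq(0,\infty)$ such that $e_k\in\cA$ whenever $\lambda_k\in I$.
\end{enumerate}
Let $F$ be admissible. Then \eqref{SPDE} has an invariant measure if and only if the linear equation has one. In this case:
\begin{enumerate}[{\rm(a)}]
\item the invariant measure $\pi$ is unique and has full support, and $P_t(x,\cdot)\to\pi$ weakly for every $x\in V$;
\item if $E\|Z(1)\|^q<\infty$ for some $q>0$, there are $C,c>0$ such that
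\[
\Big|P_tf(x)-\int_Vf\ud\pi\Big|\le Ce^{-ct}\big(1+\|x\|^q\big)\big(\|f\|_\infty+\mathrm{Lip}(f)\big)
\]
for all $t\ge0$, $x\in V$ and bounded Lipschitz functions $f$.
\end{enumerate}
\end{thm}

Condition (H2) puts no restriction on the noise if the spectrum has arbitrarily large gaps. If $\cA=V$, then both conditions hold for every $A$.

We assume (H1) and (H2) for the rest of this section. The first two lemmas estimate the distance between transition probabilities by linearising in the noise. Fix $S>0$. List the Poisson points in $(0,S)\times V_\beta$ so that the times $\tau_j$ are independent, uniformly distributed and independent of the sequence $(z_j)$. If there are only finitely many points, append further independent times with $z_j=0$. Let $(\phi_j)$ be an orthonormal basis of $L^2(0,S;U)$ consisting of bounded functions, and put $u_j:=BQ^{1/2}\phi_j$ and $\xi_j:=\int_0^S\scapro{\phi_j}{\mathrm dG}$.

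For $m\in\N$, the process $Z^0(t)-\sum_{j\le m}\xi_j\int_0^tT(t-s)u_j(s)\ud s$ is independent of $\xi_1,\dots,\xi_m$. Applying the respective distribution functions to $\tau_1,\dots,\tau_m$ and $\xi_1,\dots,\xi_m$ gives a vector $\theta$ which is uniform on $(0,1)^{2m}$ and independent of the remaining noise. We write $\Phi(x,\theta):=Y^x(S)$ and suppress the remaining noise in the notation.

Along $Y=Y^x$, define $J(s)\in\mathcal L(V_{-\gamma},V)$ for $s<S$ by requiring $\scapro{J(s)f}{p(S)}=\scapro f{p(s)}$ for all adjoint solutions $p$. By \eqref{adjoint}, $J$ is norm continuous on $[0,S)$, and $J(0)$ is compact on $V$. Put
\[
v_j:=J(\tau_j)\big[Az_j+F(Y(\tau_j))-F(Y(\tau_j)-z_j)\big],\qquad
\tilde v_j:=\int_0^SJ(s)u_j(s)\ud s .
\]
Let $\cR$ be the closed linear span of all these vectors, and let $\Pi$ be the orthogonal projection onto $\cR^\perp$.

\begin{lemma}\label{le.diff}
Suppose that $x_k\to x$ weakly, $0<\epsilon_k:=\|h_k\|\to0$ and $h_k/\epsilon_k\to h$ weakly. For almost every realisation of the remaining noise:
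\begin{enumerate}[{\rm(a)}]
\item $\Phi$ is Lipschitz on $V\times K$ for every compact cube $K\subseteq(0,1)^{2m}$;
\item for almost every $\theta$ there is a linear map $M(\theta)\colon\R^{2m}\to V$ with range $\mathrm{span}\{v_j,\tilde v_j:j\le m\}$ such that, for all $\zeta\in\R^{2m}$,
\[
\epsilon_k^{-1}\big(\Phi(x_k+h_k,\theta+\epsilon_k\zeta)-\Phi(x_k,\theta)\big)\to J(0)h+M(\theta)\zeta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ and $\tilde Y$ be the solutions for $(x',\theta)$ and $(x'+h',\theta')$. Passing from $\theta$ to $\theta'$ changes $\tau_j$ by some $a_j$ and $\xi_j$ by some $b_j$. The function
\[
c(t):=\sum_{j\le m}\big(\1_{\{t\ge\tau_j+a_j\}}-\1_{\{t\ge\tau_j\}}\big)z_j
\]
vanishes outside the union $I$ of the intervals $I_j$ between $\tau_j$ and $\tau_j+a_j$. Since $T(t-\tau)z=z+\int_\tau^tT(t-s)Az\ud s$, the function $\Delta:=\tilde Y-Y-c$ satisfies
\begin{gather*}
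\Delta(t)=T(t)h'+\int_0^tT(t-s)\big[F(Y+c+\Delta)-F(Y+c)+f\big](s)\ud s,\\
f:=Ac+F(Y+c)-F(Y)+\sum_{j\le m}b_ju_j .
\end{gather*}
We have $\|f\|_{-\gamma}\le C(\1_I+|b|)$, so Gronwall's lemma yields
\begin{equation}\label{Delta}
\|\Delta(t)\|\le C\Big(\|h'\|+|b|+\int_{I\cap[0,t]}(t-s)^{-\gamma}\ud s\Big).
\end{equation}
As $\Delta(S)=\tilde Y(S)-Y(S)$, this proves (a).

Now take $x'=x_k$, $h'=h_k$ and $\theta'=\theta+\epsilon_k\zeta$, so that $|a|$, $|b|$ and $|I|$ are $O(\epsilon_k)$. Formula \eqref{duality} along $Y^x$ gives
\[
\Delta(S)=J(0)h_k+\int_0^SJ(s)f(s)\ud s+\int_0^SJ(s)r(s)\ud s,
\]
where $r:=F(Y+c+\Delta)-F(Y+c)-DF(Y^x)\Delta$. Here $\|r\|_{-\gamma}\le\eta_k\|\Delta\|$, and the functions $\eta_k:=\varpi(\|Y-Y^x\|+\|c\|+\|\Delta\|)$ are uniformly bounded and tend to $0$ almost everywhere. By \eqref{Delta}, the last integral is bounded by a multiple of
\[
\epsilon_k\int_0^S(S-s)^{-\gamma}\eta_k(s)\ud s
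+\int_I\int_t^S(S-s)^{-\gamma}(s-t)^{-\gamma}\eta_k(s)\ud s\ud t .
\]
This is $o(\epsilon_k)$, because the kernels are uniformly integrable for $t$ in a compact subset of $(0,S)$. By compactness, $J(0)h_k/\epsilon_k\to J(0)h$.

For almost every $\theta$, each $\tau_j$ with $j\le m$ differs from all other jump times and is a point of approximate continuity of the measurable function $Z^0$. Then $Y^x$ has at $\tau_j$ the approximate right limit $Y^x(\tau_j)$ and the approximate left limit $Y^x(\tau_j)-z_j$. For large $k$ we have $c=-z_j$ on $I_j$ if $a_j>0$, and $c=z_j$ on $I_j$ if $a_j<0$. As $F$ is bounded and Lipschitz, it follows for either sign that
\[
\int_0^SJ(s)f(s)\ud s=\sum_{j\le m}\big(-a_jv_j+b_j\tilde v_j\big)+o(\epsilon_k).
\]
Each $a_j/\epsilon_k$ and $b_j/\epsilon_k$ converges to a positive multiple of the corresponding coordinate of $\zeta$. This proves (b).
\end{proof}

For $\alpha\in(0,1)$ let $\cW_\alpha(x,y)$ be the infimum of $E\|X-X'\|^\alpha$ over all couplings $(X,X')$ of $P_S(x,\cdot)$ and $P_S(y,\cdot)$.

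\begin{lemma}\label{le.cells}
If $x_k\to x$ weakly and $0<\|h_k\|\to0$, then
\[
\limsup_{k\to\infty}\frac{\cW_\alpha(x_k,x_k+h_k)}{\|h_k\|^\alpha}\le E\|\Pi J(0)\|_{\rm op}^\alpha .
\]
\end{lemma}

\begin{proof}
Put $\epsilon_k:=\|h_k\|$. By passing to a subsequence we may assume that $h_k/\epsilon_k\to h$ weakly, with $\|h\|\le1$. Fix $m,K\in\N$ and divide $(0,1)^{2m}$ into dyadic cubes with a common side length in $[K\epsilon_k,2K\epsilon_k)$. For $\zeta\in\mathbb Q^{2m}$ let $\sigma_{k,\zeta}$ act on each cube, regarded as a torus, by translation by $\epsilon_k\zeta$. This map preserves Lebesgue measure on each cube. With $C_k(\theta)$ the cube containing $\theta$, define
\[
g_k:=\inf_{\zeta\in\mathbb Q^{2m}}\frac1{|C_k(\theta)|}\int_{C_k(\theta)}
\epsilon_k^{-\alpha}\big\|\Phi(x_k+h_k,\sigma_{k,\zeta}\theta')-\Phi(x_k,\theta')\big\|^\alpha\ud\theta' .
\]
The choice $\zeta=0$ shows that $g_k\le e^{\alpha\kappa S}$. Selecting a nearly optimal $\zeta$ for each cube and each realisation of the remaining noise defines a coupling. Hence $\cW_\alpha(x_k,x_k+h_k)\le\epsilon_k^\alpha Eg_k$.

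Fix $\zeta$. We have $\sigma_{k,\zeta}\theta'=\theta'+\epsilon_k\zeta$ except on a proportion of at most $\sum_i|\zeta_i|/K$ of the cube. On the exceptional part, Lemma \ref{le.diff}(a) bounds the integrand by $CK^\alpha$ for large $k$, where the random constant $C$ does not depend on $K$. The functions
\[
G_k(\theta'):=\epsilon_k^{-\alpha}\|\Phi(x_k+h_k,\theta'+\epsilon_k\zeta)-\Phi(x_k,\theta')\|^\alpha
\]
are locally uniformly bounded for large $k$, and they converge almost everywhere by Lemma \ref{le.diff}(b). Apply Lebesgue's differentiation theorem to $\sup_{k\ge k_0}G_k$ and let $k_0\to\infty$. This gives, almost surely,
\[
\limsup_{k\to\infty}g_k\le\|J(0)h+M(\theta)\zeta\|^\alpha+CK^{\alpha-1}\sum_i|\zeta_i| .
\]
Let $K\to\infty$ and then take the infimum over $\zeta$. By Fatou's lemma, applied in $k$ and in $K$, the upper limit in the statement is at most $E\,\mathrm{dist}(J(0)h,\mathrm{span}\{v_j,\tilde v_j:j\le m\})^\alpha$. Letting $m\to\infty$ completes the proof.
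\end{proof}

By duality, $\|\Pi J(0)\|_{\rm op}$ is the supremum of $\|p(0)\|$ over all adjoint solutions with $\|p(S)\|\le1$ and $p(S)\perp\cR$. We call an adjoint solution $p$ \emph{insensitive} on an interval if, on this interval,
\begin{enumerate}[(I1)]
\item $\scapro{p(t)}g=0$ for all $t$ and all $g\in\cG$;
\item $\scapro{p(\tau_j)}{Az_j+F(Y(\tau_j))-F(Y(\tau_j)-z_j)}=0$ for all $\tau_j$ in the interior;
\item $t\mapsto\scapro{p(t)}e$ is constant for every $e\in\cA$.
\end{enumerate}

\begin{lemma}\label{le.insens}
Almost surely, every adjoint solution with $p(S)\perp\cR$ is insensitive on $[0,S]$.
\end{lemma}

\begin{proof}
Orthogonality to all $v_j$ is (I2), and orthogonality to all $\tilde v_j$ gives (I1). It suffices to prove (I3) for each of countably many limit directions $e$.

Almost surely there is a subsequence, depending only on the $z_j$, along which $\|z_j\|_\beta\to0$ and $z_j/\|z_j\|_\beta\to e$ in $V_\beta$. Given $Z^0$ and the $z_j$, the pairs $(\tau_j,Z^0(\tau_j))$ in this subsequence are independent and identically distributed. Hence they accumulate at every point of the support of their law, and this support contains $(t,Z^0(t))$ for almost every $t$. Since $Y-Z^0$ is continuous off a countable set, for almost every $t$ a further subsequence satisfies $\tau_j\to t$ and $Y(\tau_j)\to Y(t)$. Dividing (I2) by $\|z_j\|_\beta$ and passing to the limit gives $\scapro{p(t)}{Ae+D(t)e}=0$. Now \eqref{duality} with $\Delta\equiv e$ and $g\equiv-Ae$ shows that $\scapro{p(t)}e$ is constant.
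\end{proof}

By (H2) there are arbitrarily large $\Lambda>\max\{2\kappa,\lambda_1\}$ such that $e_k\in\cA$ whenever $\lambda_k\in[\Lambda,\Lambda+4\kappa]$. Fix such a $\Lambda$. Write $p=p_-+p_0+p_+$ for the spectral components with $\lambda_k$ below, in and above this interval.

\begin{lemma}\label{le.cone}
Let $p$ be insensitive on $[t_0,t_1]$ and let $t\in[t_0,t_1]$.
\begin{enumerate}[{\rm(a)}]
\item If $\|p_-(t)\|>\|p_+(t)\|$, then for all $s\in[t_0,t]$ we have $\|p_-(s)\|>\|p_+(s)\|$ and $\|p(t)\|\le2e^{(\Lambda+2\kappa)(t-s)}\|p_-(s)\|$.
\item If $\|p_-(t)\|\le\|p_+(t)\|$, then $\|p(t)\|\le2e^{-(\Lambda+2\kappa)(t_1-t)}\|p(t_1)\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a dot denote the derivative in reversed time. By maximal regularity, $\dot p=Ap+D^*p$ almost everywhere. Since $p_0$ is constant by (I3), we obtain $\Lambda\|p_0\|\le\kappa\|p\|$. Therefore
\[
\|p\|^2\le\tfrac43\big(\|p_-\|^2+\|p_+\|^2\big),\qquad \|p\|\le2\max\{\|p_-\|,\|p_+\|\}.
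\]
It follows that
\begin{align*}
\tfrac12\big(\|p_-\|^2-\|p_+\|^2\big)^{\textstyle\cdot}
&\ge-\Lambda\|p_-\|^2+(\Lambda+4\kappa)\|p_+\|^2-2\kappa\big(\|p_-\|^2+\|p_+\|^2\big)\\
&=-(\Lambda+2\kappa)\big(\|p_-\|^2-\|p_+\|^2\big).
\end{align*}
Thus $\|p_-\|>\|p_+\|$ propagates to earlier times, and consequently $\|p_-\|\le\|p_+\|$ propagates to later times. In the first regime, $\frac12(\|p_-\|^2)^{\textstyle\cdot}\ge-(\Lambda+2\kappa)\|p_-\|^2$. In the second, $\frac12(\|p_+\|^2)^{\textstyle\cdot}\le-(\Lambda+2\kappa)\|p_+\|^2$. Integration gives (a) and (b).
\end{proof}

We say that an insensitive solution is \emph{slow} if $\|p_-\|>\|p_+\|$ on its whole interval. Slow solutions are the only obstruction to contraction, and we shall exclude them by steering the noise.

A \emph{control} on an open interval $I$ consists of finitely many points $(t_i,z^i)$ with $t_i\in I$ and $0\ne z^i\in\supp\rho$, with repetitions allowed, and of a function $u=BQ^{1/2}\phi$ with $\phi\in C_c^1(I;U)$. Its \emph{response} is
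\begin{equation}\label{response}
y(t):=\sum_{t_i\le t}T(t-t_i)z^i+\int_0^tT(t-s)u(s)\ud s .
\end{equation}

\begin{lemma}\label{le.control}
The terminal values $y(s_1)$ of the responses to controls on $(s_0,s_1)$ are dense in $V_\beta$.
\end{lemma}

\begin{proof}
The closure of these values is an additive semigroup, and it is a group because $\rho$ is two-sided. For $z\in\supp\rho$, $t\in(0,s_1-s_0)$ and $r\in\R$, it therefore contains
\[
\lim_{\epsilon\downarrow0}\lfloor r/\epsilon\rfloor\big(T(t+\epsilon)z-T(t)z\big)=rAT(t)z .
\]
Hence it contains the closed linear span of the vectors $AT(t)z$ and of the integrals in \eqref{response}. If $v\in V_{-\beta}$ annihilates this span, then $\scapro v{AT(t)z}=0$ and $Q^{1/2}B^*T(t)v=0$ on an interval, and by analyticity for all $t>0$. Uniqueness of the coefficients of a Dirichlet series shows that each eigenspace component $v_\lambda$ of $v$ satisfies $QB^*v_\lambda=0$ and $v_\lambda\perp\supp\rho$. By (H1), $v=0$.
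\end{proof}

Given a control, $n\in\N$ and $\epsilon>0$, we \emph{perturb} the noise as follows. For each $i$ choose a set $O_i$ of finite positive $(\mathrm{leb}\otimes\rho)$-measure within distance $\epsilon$ of $(t_i,z^i)$. Add to the Poisson measure $n$ independent points with the normalised distribution on $O_i$, and add $n\int_0^\cdot\phi(s)\ud s$ to $G$. This replaces $Z$ by $Z+y_n$, where $y_n$ is independent of $Z$ and is given by \eqref{response} with the added points and with $nu$. If $t$ differs from all $t_i$, then $y_n(t)/n\to y(t)$ in $V_\beta$ as $\epsilon\to0$, uniformly in $n$ and in the added points.

By the multivariate Mecke equation \cite[Theorem 4.4]{LP} and the Cameron--Martin theorem, the law of the perturbed noise is absolutely continuous with respect to the original law. Thus, for each fixed perturbation, there is $c_0>0$ such that for all events $\Gamma$
\begin{equation}\label{ac}
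P(\text{perturbed noise}\in\Gamma)\ge\tfrac12\quad\Longrightarrow\quad P(\text{noise}\in\Gamma)\ge c_0 .
\end{equation}

\begin{lemma}\label{le.irred}
For all $t,R>0$ and every non-empty open set $O\subseteq V$ we have $\inf_{\|x\|\le R}P_t(x,O)>0$.
\end{lemma}

\begin{proof}
The function $x\mapsto P_t(x,O)$ is weakly sequentially lower semicontinuous, so it suffices to treat a fixed $x$. Let $O$ contain the ball with centre $x_1$ and radius $4\eta$, and let $x_0\in\supp P_t(x,\cdot)$. By stochastic continuity there is $s\in(0,t)$ such that
\[
P(\|Y^x(t-s)-x_0\|<\eta)>0,\quad \|T(s)x_0-x_0\|+\kappa s<\eta,\quad P(\|Z(s)\|<\eta)\ge\tfrac12 .
\]
Lemma \ref{le.control} provides a perturbation with $n=1$ and $\|y_1(s)-(x_1-x_0)\|<\eta$. By \eqref{mild}, a perturbed solution starting within distance $\eta$ of $x_0$ lies in $O$ at time $s$ with probability at least $\frac12$. The claim follows from \eqref{ac} and the Markov property.
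\end{proof}

The next lemma is the key step. The events in it are measurable by the measurable projection theorem.

\begin{lemma}\label{le.key}
For every $R>0$ there is $c_0>0$ such that, for all $\|x\|\le R$, with probability at least $c_0$ there is no slow solution on $[0,3]$ along $Y^x$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_N$ be the basis vectors with $\lambda_k<\Lambda$. Normalise slow solutions by $\|p_-(1)\|=1$. By Lemma \ref{le.cone}(a) and \eqref{adjoint}, there is a deterministic constant $C_1$ such that
\begin{equation}\label{slow}
\|p(t)\|_\gamma\le C_1,\qquad\|p(t)-p(t')\|_\gamma\le C_1|t-t'|^{\beta/2}\qquad\text{for }t,t'\in[0,2].
\end{equation}
Choose $1=s_0<s_1<\dots<s_N\le2$ with $C_1(s_N-1)^{\beta/2}\le1/(4N)$. Apply Lemma \ref{le.control} successively on the intervals $(s_{k-1},s_k)$, with the aim of steering $y(s_k)$ close to $A^{-1}e_k$. For small $\epsilon$ we obtain a control whose perturbations satisfy, for all $n$ and all $k\le N$,
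\begin{equation}\label{steer}
\|n^{-1}Ay_n(s_k)-e_k\|_{-\gamma}\le\frac1{4NC_1}.
\end{equation}
We take $\epsilon$ so small that each added point stays in its interval $(s_{k-1},s_k)$. Since $\|AT(t)z\|\le Ct^{-\gamma}\|z\|_\beta$, the variation measure $|\mathrm dy_n|$ of $y_n$ in $V$ has mass at most $C_2n$ on $[0,2]$.

Let $Y$ be the solution for the perturbed noise and put $X:=Y-y_n$. By \eqref{mild},
\begin{equation}\label{X}
\|X(r)-X(r')\|\le C_R|r-r'|^{1/2}+\|Z(r)-Z(r')\|\qquad\text{for }r,r'\in[1,2],
\end{equation}
where $Z$ is the unperturbed convolution. In the following, sums run over the added points $(\tau,z)$. Between their times,
\[
y_n'(r)=\sum_{\tau<r}T(r-\tau)Az+n\int_0^rT(r-s)u'(s)\ud s,
\]
and $y_n'(s_k)=Ay_n(s_k)$ because $u(s_k)=0$. Suppose that $p$ is a slow solution along $Y$. Applying \eqref{duality} to each term of $y_n'$ gives
\[
\scapro{p(s_k)}{Ay_n(s_k)}=\sum_{\tau<s_k}\scapro{p(\tau)}{Az}+n\int_1^{s_k}\scapro p{u'}\ud r-\int_1^{s_k}\scapro p{DF(Y)y_n'}\ud r .
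\]
The middle term vanishes by (I1). By (I2) we conclude that
\begin{align}
-\scapro{p(s_k)}{Ay_n(s_k)}
&=\sum_{\tau<s_k}\big\langle p(\tau),F\big(X(\tau)+y_n(\tau)\big)-F\big(X(\tau)+y_n(\tau-)\big)\big\rangle\notag\\
&\quad+\int_1^{s_k}\big\langle p(r),DF\big(X(r)+y_n(r)\big)y_n'(r)\big\rangle\ud r .\label{identity}
\end{align}

If $p$ and $X$ were constant, the right side would be the increment of a bounded function along the path $y_n$. To exploit this, partition $(1,s_N]$ into $N_\delta$ left-open intervals of length at most $\delta$, with all $s_k$ among the partition points. Let $\underline r$ be the left endpoint of the interval containing $r$. On the right side of \eqref{identity}, replace $p(r)$ and $X(r)$ by $p(\underline r)$ and $X(\underline r)$, both in the integral and at the jump times. By the chain rule, the contribution of an interval $(r_0,r_1]$ becomes
\[
\big\langle p(r_0),F\big(X(r_0)+y_n(r_1)\big)-F\big(X(r_0)+y_n(r_0)\big)\big\rangle,
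\]
which has modulus at most $2\kappa C_1$. By \eqref{slow} and \eqref{X}, the error of the replacement is at most
\[
\mathcal E_n:=C_1\int_{(1,s_N]}\Big(\kappa\delta^{\beta/2}+\varpi\big(C_R\delta^{1/2}+\|Z(r)-Z(\underline r)\|\big)\Big)\,|\mathrm dy_n|(r).
\]
For the jumps, this uses the mean value theorem. The bound $\mathcal E_n$ depends neither on $p$ nor on $x$.

The process $Z$ is independent of $y_n$ and uniformly stochastically continuous on $[1,2]$, and $\varpi$ is bounded. Hence $\sup_nn^{-1}E\mathcal E_n\to0$ as $\delta\to0$. Fix $\delta$ such that $P(\mathcal E_n\le n/(8N))\ge\frac12$ for all $n$. Then fix $n$ such that $2\kappa C_1N_\delta\le n/(8N)$. On the event $\{\mathcal E_n\le n/(8N)\}$ we obtain $|\scapro{p(s_k)}{n^{-1}Ay_n(s_k)}|\le1/(4N)$. Together with \eqref{slow} and \eqref{steer}, this gives
\[
|\scapro{p(1)}{e_k}|\le\frac3{4N}\qquad\text{for all }k\le N,
\]
which contradicts $\|p_-(1)\|=1$. So for the perturbed noise there is no slow solution with probability at least $\frac12$. The perturbation is the same for all $\|x\|\le R$, and \eqref{ac} completes the proof.
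\end{proof}

\begin{lemma}\label{le.contract}
Assume that $\nu_t$ converges weakly, and let $\epsilon_0>0$. For every sufficiently large $S\in\N$ there is $r\in(0,1]$ such that
\[
\cW_{2/S}(x,y)\le\epsilon_0\|x-y\|^{2/S}\qquad\text{whenever }\|x\|\le e^{\lambda_1S/4}\text{ and }\|x-y\|\le r .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{le.cells} and weak sequential compactness of balls, it suffices to show that $E\|\Pi J(0)\|_{\rm op}^{2/S}<\epsilon_0$ for all $\|x\|\le e^{\lambda_1S/4}$. Choose $\Lambda$ above so large that $2e^{-\Lambda}<\epsilon_0/2$. Let $\Gamma$ be the event that at least one of the $n_S$ intervals $[3i,3i+3]\subseteq[S/4,S/2]$, $i\in\N$, carries no slow solution.

Let $p$ be an adjoint solution with $p(S)\perp\cR$ and $\|p(S)\|\le1$. By Lemma \ref{le.insens}, on $\Gamma$ we have $\|p_-(t)\|\le\|p_+(t)\|$ for some $t\le S/2$. Lemma \ref{le.cone}(b) and \eqref{adjoint} then give $\|p(0)\|\le2e^{-\Lambda S/2}$. Since always $\|J(0)\|_{\rm op}\le e^{\kappa S}$, it follows for $S>2$ that
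\[
E\|\Pi J(0)\|_{\rm op}^{2/S}\le2e^{-\Lambda}+e^{2\kappa}P(\Gamma^c).
\]
Let $\eta>0$. By \eqref{basic} and tightness of $(\nu_t)$ there is $R$, independent of $S$ and $x$, such that $P(\|Y^x(t)\|>R)\le\eta$ for $t\ge S/4$. So with probability at least $1-2\eta$, at least half of our intervals start with $\|Y^x(3i)\|\le R$. Conditionally on the past, each such interval carries no slow solution with probability at least $c_0$, by Lemma \ref{le.key}. Hence
\[
P(\Gamma^c)\le2\eta+(1-c_0)^{n_S/2}.
\]
Choose first $\eta$ small and then $S$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
\emph{Existence.} The integral in \eqref{mild} stays in a fixed compact set. If \eqref{SPDE} has an invariant measure, then starting from it shows that $(\nu_t)_{t\ge0}$ is tight. Conversely, if $(\nu_t)_{t\ge0}$ is tight, then so are the laws of $Y^x(t)$ for each $x$. Both equations are Feller, so the Krylov--Bogolyubov argument proves the equivalence. From now on assume that $\nu_t\to\nu$, and let $\pi$ be invariant for \eqref{SPDE}. It has full support by Lemma \ref{le.irred}.

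\emph{Recurrence.} The random variables $Z_k:=\int_k^{k+1}T(k+1-s)B\ud L(s)$ are independent and identically distributed. Extend them to such a sequence indexed by $\mathbb Z$. The series $Z^*(n):=\sum_{k<n}T(n-1-k)Z_k$ converges in law to $\nu$, and hence almost surely. For each $S\in\N$, the sequence $(Z^*(kS))_k$ is stationary and ergodic. Moreover, $Z(n)-Z^*(n)=-T(n)Z^*(0)\to0$. By \eqref{basic} and the ergodic theorem there is $R$ such that, for all $x\in V$ and $S\in\N$,
\begin{equation}\label{visits}
\liminf_{n\to\infty}\frac1n\#\{k<n:\|Y^x(kS)\|\le R\}\ge\frac34\qquad\text{almost surely.}
\end{equation}

\emph{Proof of} (a). Apply Lemma \ref{le.contract} with $\epsilon_0=e^{-2\kappa}$ and with $S$ so large that $e^{\lambda_1S/4}\ge R$. Put $\alpha:=2/S$. Let $\chi(x):=e^{-2\kappa}$ if $\|x\|\le R$, and $\chi(x):=e^{2\kappa}$ otherwise. Using also \eqref{basic}, we have $\cW_\alpha(x,y)\le\chi(x)\|x-y\|^\alpha$ for $\|x-y\|\le r$.

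Optimal couplings can be chosen measurably \cite[Corollary 5.22]{V}. They define a Markov coupling $(X_k,X_k')$ of the chains with kernel $P_S$ starting at $0$ and at $y$. The process
\[
\|X_k-X_k'\|^\alpha\Big/\prod_{j<k}\chi(X_j),
\]
stopped when the distance first exceeds $r$, is a non-negative supermartingale. By \eqref{visits}, $\chi^*:=\sup_k\prod_{j<k}\chi(X_j)$ is almost surely finite, and its law does not depend on $y$. For $\eta\le r$ and $K>0$, the maximal inequality gives
\[
P\Big(\sup_k\|X_k-X_k'\|>\eta\Big)\le P(\chi^*>K)+K\eta^{-\alpha}\|y\|^\alpha .
\]
Thus the functions $P_{kS}f$, for $k\ge0$ and $\|f\|_\infty+\mathrm{Lip}(f)\le1$, are equicontinuous at $0$.

Now run two independent chains from arbitrary points $x$ and $y$. By \eqref{visits}, they lie simultaneously in the ball of radius $R$ infinitely often. By Lemma \ref{le.irred} and the conditional Borel--Cantelli lemma, they almost surely enter any given neighbourhood of $0$ simultaneously. The strong Markov property and equicontinuity imply $P_{kS}f(x)-P_{kS}f(y)\to0$, uniformly in $f$ as above. Integration against $\pi(\mathrm dy)$ gives $P_{kS}f(x)\to\int f\ud\pi$, again uniformly in $f$. Since $\mathrm{Lip}(P_sf)\le e^{\kappa S}\mathrm{Lip}(f)$ for $s\le S$, the convergence extends to continuous time. It implies that $\pi$ is unique.

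\emph{Proof of} (b). We may assume $q\le1$, and then $\sup_nE\|Z(n)\|^q<\infty$. Choose $b$ with $8e^{\kappa-\lambda_1b/4}\le1$. Apply Lemma \ref{le.contract} with $\epsilon_0=1/64$ and with $S$ so large that $2b/S\le q$ and $E(\kappa/\lambda_1+\|Z(S)\|)^{2b/S}\le2$. By \eqref{basic}, the weight $w(x):=1+\|x\|^{b/S}$ satisfies
\begin{equation}\label{Lyap}
\big(P_Sw^2(x)\big)^{1/2}\le3+e^{-\lambda_1b}w(x)\le3+w(x)/8 .
\end{equation}
Let $\|x-y\|\le r$ and let $(X,X')$ be optimal for $\cW_{2/S}(x,y)$. The Cauchy--Schwarz inequality gives
\[
E\big[\|X-X'\|^{1/S}w(X)\big]\le\tfrac12\|x-y\|^{1/S}w(x).
\]
For $\|x\|\le e^{\lambda_1S/4}$ this follows from Lemma \ref{le.contract} and \eqref{Lyap}. Otherwise $w(x)\ge e^{\lambda_1b/4}$, and it follows from \eqref{basic}, \eqref{Lyap} and the choice of $b$. Put
\[
d(x,y):=1\wedge\Big[\big(\|x-y\|/r\big)^{1/S}\min\{w(x),w(y)\}\Big],
\]
and let $d_1(x,y)$ be the optimal cost of coupling $P_S(x,\cdot)$ and $P_S(y,\cdot)$ for $d$. We have shown that $d_1\le d/2$ where $d<1$. With $\sigma:=w(x)+w(y)$, Lemma \ref{le.irred} gives $c_1>0$ such that $d_1\le1-c_1$ where $\sigma\le12$.

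We finish with the argument of the weak Harris theorem \cite[Theorem 4.8]{HMS}. Let $\tilde d:=(d\,(1+\epsilon\sigma))^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{Lyap}, the squared optimal cost for $\tilde d$ is at most $d_1(1+6\epsilon+\epsilon\sigma/8)$. Its ratio to $\tilde d^{\,2}$ is at most
\[
\frac{1+6\epsilon}2,\qquad(1-c_1)(1+6\epsilon),\qquad\frac{1+15\epsilon/2}{1+12\epsilon}
\]
in the three cases $d<1$; $d=1$ and $\sigma\le12$; and $d=1$ and $\sigma>12$. For small $\epsilon$, all three numbers are less than $1$. So $P_S$ strictly contracts the optimal cost for $\tilde d$. By \eqref{Lyap} and (a), $\int w\ud\pi<\infty$. Since $\tilde d(x,y)\ge1\wedge\|x-y\|$ and $w(x)\le2+\|x\|^q$, iteration proves (b) at the times $kS$. The intermediate times are treated as in (a).
\end{proof}

\section{The case of large spectral gaps}\label{se.gaps}

In the presence of spectral gaps, Theorem \ref{th.main} becomes a characterisation. The assumption on the jumps below is void for Gaussian noise. It also holds for every symmetric diagonal noise and for every symmetric L\'evy process in $V_\beta$. Recall that $\beta>0$ can be taken arbitrarily small.

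\begin{thm}\label{th.iff}
Assume that $\sup_k(\lambda_{k+1}-\lambda_k)=\infty$, and that $\mu\circ B^{-1}$ agrees with a regular jump measure on all cylindrical sets not containing $0$. Then the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item for every admissible $F$, equation \eqref{SPDE} has exactly one invariant measure;
\item \begin{enumerate}[{\rm(i)}]
\item the linear equation has an invariant measure;
\item there is no eigenvector $v$ of $A$ for which the real-valued process $L(\cdot)(B^*v)$ is deterministic.
\end{enumerate}
\end{enumerate}
In this case, all conclusions of Theorem \ref{th.main} hold.
\end{thm}

\begin{proof}
(b) $\Rightarrow$ (a). A real L\'evy process is deterministic exactly if its Gaussian part and its L\'evy measure vanish. Hence (ii) is (H1). The gaps give (H2), and Theorem \ref{th.main} applies.

(a) $\Rightarrow$ (b). Taking $F=0$ gives (i). Suppose that $Av=-\lambda v$, $\|v\|=1$ and $L(t)(B^*v)=ct$ for a constant $c$. Choose $f\in C_c^\infty(\R)$ with $f(\pm1)=\pm\lambda-c$, and put $F(y):=f(\scapro yv)v$. Then $s(t):=\scapro{Y(t)}v$ solves $s'=-\lambda s+c+f(s)$, so both hyperplanes $\{\scapro yv=\pm1\}$ are invariant. By the existence part of the proof of Theorem \ref{th.main}, each of them carries an invariant measure. This contradicts (a).
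\end{proof}

\begin{remark}
The gap condition holds for the Laplacian on an interval, for the Dirichlet Laplacian on a square, and for the Laplacian minus the identity on a sphere of any dimension. It also follows from $\sum_k1/\lambda_k<\infty$, since bounded gaps force $\lambda_k=O(k)$. Under this summability assumption, with $U=V$ and $B=\mathrm{Id}$, Theorem 4.1 of \cite{KR2} shows that (i) holds if and only if the numbers
\[
m_j:=\sup_{n\ge j}\int_U\max_{j\le k\le n}\frac{\log^+|\scapro u{e_k}|}{\lambda_k}\,\mu(\mathrm du)
\]
satisfy $m_1<\infty$ and $m_j\to0$. Condition (b) is then explicit in terms of $Q$ and $\mu$.
\end{remark}

\begin{example}
Consider on $(0,\pi)$, with Dirichlet boundary conditions, the equation
\[
\mathrm dY=\big(\partial_\xi^2Y+f(Y)\big)\ud t+g\ud\ell(t).
\]
Here $g\in V_\beta$, and $\ell$ is one non-deterministic symmetric real L\'evy process with $E\log^+|\ell(1)|<\infty$. The last condition ensures that the linear equation has an invariant measure. Assume that no sine coefficient of $g$ vanishes. For instance, with $\beta<1/4$ one may take $g=\1_{(\xi_0,\xi_1)}$, where $(\xi_1\pm\xi_0)/\pi$ are both irrational. Then the equation is uniquely ergodic for every bounded $f$ with a bounded, uniformly continuous derivative, however large. It is exponentially mixing if $\ell$ has a moment of some positive order. This includes a single Brownian motion, a single $\alpha$-stable process with any $\alpha\in(0,2)$, and the difference of two independent Poisson processes of equal, arbitrarily small rate.
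\end{example}

\begin{example}
Let $A$ be arbitrary, $U=V$ and $B=\mathrm{Id}$. Consider the diagonal noise $L(t)u=\sum_k\scapro u{e_k}\ell_k(t)$ with independent, symmetric, non-zero real L\'evy processes $\ell_k$. Its jumps lie on the axes and define a regular jump measure, for which (H1) holds. We have $e_k\in\cA$ unless $\ell_k$ is compound Poisson. So Theorem \ref{th.main} applies whenever the complement of
\[
\{\lambda_k:\ \ell_k\text{ is compound Poisson}\}
\]
in $(0,\infty)$ contains arbitrarily long intervals.

In particular, let $\ell_k=\sigma_km_k$, where $(\sigma_k)$ is bounded and the $m_k$ are independent copies of a symmetric pure jump process with an infinite L\'evy measure $\varrho$. This measure may be purely atomic, such as $\sum_n(\delta_{1/n!}+\delta_{-1/n!})$. Then \eqref{SPDE} has exactly one invariant measure for every admissible $F$ if and only if all $\sigma_k$ are non-zero and
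\[
\sum_{k=1}^\infty\frac1{\lambda_k}\int_\R\big((|\sigma_kr|^2\wedge1)+\log^+|\sigma_kr|\big)\,\varrho(\mathrm dr)<\infty .
\]
Indeed, the series is the criterion for the linear equation in \cite[Example 4.5]{KR2}. The necessity of $\sigma_k\ne0$ follows from the second part of the proof of Theorem \ref{th.iff}, which does not use the gaps. This covers reaction--diffusion equations on bounded domains of any dimension.
\end{example}

\begin{remark}
Weak convergence cannot be improved to convergence in total variation. Take $F=0$ and a diagonal compound Poisson noise as above, with summable positive rates and jumps $\pm1$. All but finitely many coordinates of $Y^0(t)$ vanish, whereas under $\pi$ no coordinate vanishes. So $P_t(0,\cdot)$ and $\pi$ are mutually singular for every $t$.
\end{remark}

\begin{remark}
Our results leave some cases undecided. Jumps outside every $V_\beta$, such as those of the canonical $\alpha$-stable cylindrical process, and one-sided jumps may be present in Theorem \ref{th.main}, but they do not count towards (H1) or (H2). We need differentiability of $F$, whereas \cite{PZ,PSXZ} treat Lipschitz maps for their particular noise. Finally, we do not know whether (H2) can be dropped, that is, whether (H1) alone suffices when the spectral gaps are bounded.
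\end{remark}

\end{document}
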